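\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mH}{\mathscr H}
\newcommand{\mL}{\mathscr L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Chelkak--Korotyaev theorem\\
for periodic matrix Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\no Chelkak and Korotyaev showed that the averaged quasimomentum of a
Schr\"odinger operator with a periodic square integrable matrix potential
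maps the upper half-plane conformally onto the domain above a graph. They
also obtained its asymptotics, trace formulas and identities for its
Dirichlet integrals. We give a short self-contained proof. The potential
enters in two ways: 1) Jensen's formula shows that the Lyapunov exponent is
subharmonic, 2) the mean trace of a Riccati equation on the imaginary axis
gives both trace formulas. The Riemann surface of the Lyapunov function,
its branch points and the expansion of the monodromy matrix are not needed.
\end{abstract}

\section{Introduction and main results}

Let $\mH$ be the space of real symmetric $N\times N$ matrix functions on
$\R/\Z$ with the norm $\|V\|^2=\int_0^1\Tr V^2(t)\,dt<\infty$. For $V\in\mH$
let $\mL=-d^2/dt^2+V$ in $L^2(\R)^N$. After adding a constant to $V$ we may
assume, and do so throughout, that $\inf\sigma(\mL)=0$.

For $N=1$ the use of the quasimomentum as a conformal mapping goes back to
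Marchenko and Ostrovski [MO]. The matrix case is due to Chelkak and
Korotyaev [CK]. Their proof has four parts. They construct the Riemann
surface of the Lyapunov function. They expand the monodromy matrix to third
order in $V$ and evaluate the resulting double and triple integrals. They
prove subharmonicity by examining the branches near the real line. Finally
they quote a theorem of Kargaev and Korotyaev [KK], which supplies the
conformal mapping, the bound for the Lyapunov exponent and the Dirichlet
integrals. Korotyaev extended this scheme to a general class of monodromy
matrices in [K1], where the asymptotics become hypotheses, and has recently
applied it to the vector NLS equation [K2]. Our aim is to remove the first
three parts and to prove directly what is needed from the fourth.

The monodromy matrix $M(z)$ sends $(f(0),f'(0))$ to $(f(1),f'(1))$, where
\begin{equation}\label{eq}
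-f''+Vf=z^2f,\qquad z=x+iy\in\C .
\end{equation}
Its eigenvalues are the multipliers. From Floquet theory we take only the
following classical facts (see [YS], [DS]).

\medskip\no{\bf Theorem (Floquet, Lyapunov).} {\it The function $M$ is
entire, even, and real on $\R$. The $2N$ multipliers, counted with
multiplicity, form $N$ pairs $\tau_m(z)^{\pm1}$. Some multiplier has modulus
one if and only if $z^2\in\sigma(\mL)$.}
\medskip

At each point $z$ we label the multipliers so that $|\tau_m(z)|\ge1$; no
regularity of the labelling is required. The Lyapunov functions and the
quasimomenta are $\Delta_m=\frac12(\tau_m+\tau_m^{-1})$ and
$k_m=i\log\tau_m$, so that $\cos k_m=\Delta_m$. The {\bf averaged
quasimomentum} $w$ and the {\bf Lyapunov exponent} $v$ are
\begin{equation}\label{wv}
w=u+iv=\frac1N\sum_{m=1}^Nk_m\quad\text{in }\C_+,\qquad\quad
v=\frac1N\sum_{m=1}^N\log|\tau_m|\quad\text{in }\C .
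\end{equation}
Put $g=\{x\in\R:x^2\notin\sigma(\mL)\}$ and $\Omega=\C_+\cup\C_-\cup g$. Thus
$\Omega$ is the open set where no multiplier has modulus one. Let
$\sigma_{(N)}$ be the set of real points where all $\Delta_m\in[-1,1]$, and
$\sigma_{(1)}$ the set of real points where some $\Delta_m\in(-1,1)$ and some
$\Delta_p\notin[-1,1]$. For $h:\R\to\R$ put $W(h)=\{a+ib:a\in\R,\ b>h(a)\}$.
Following [CK], we write
\begin{gather*}
Q_n=\frac1\pi\int_\R x^nv(x)\,dx,\qquad
\cP_n=\frac1\pi\int_\R x^nv(x)\,du(x),\\
w_n(z)=\frac1\pi\int_\R\frac{t^nv(t)}{t-z}\,dt,\qquad
I_n^D=\frac1\pi\iint_{\C_+}|w_n'(z)|^2\,dx\,dy .
\end{gather*}
We prove the main result of [CK] (Theorem 1.4 there). Two slips in its arXiv
statement are explained in the remark below.

\begin{theorem}\label{T}
Let $V\in\mH$. Then:

\no i) The function $v$ is continuous and subharmonic in $\C$, positive and
harmonic in $\Omega$, and
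\begin{equation}\label{T1}
v(\bar z)=v(z),\qquad |y|\le v(z)\le|y|+\sqrt{2Q_0},\qquad
\int_\R(1+x^2)v(x)\,dx<\infty,
\end{equation}
\begin{equation}\label{T2}
v=0\ \text{ on }\sigma_{(N)},\qquad
0<v\le\sqrt{2Q_0}\ \text{ on }\R\setminus\sigma_{(N)}\supset\sigma_{(1)}\cup g .
\end{equation}
ii) For suitable branches $k_m$ the function $w$ is analytic in $\C_+$ and
continuous in $\overline{\C}_+$. It maps $\C_+$ conformally onto $W(h)$ for
some upper semi-continuous $h:\R\to[0,\infty)$, and
\begin{gather}
w(z)=-\overline{w(-\bar z)},\qquad z\in\overline{\C}_+,\label{T3}\\
w(z)-z=-\frac{Q_0}z-\frac{Q_2+o(1)}{z^3}\quad\text{as }y\to\infty,\ y>r|x|,
\ \text{ for each }r>0,\label{T4}\\
Q_0=I_0^D+\cP_0=\frac1{2N}\int_0^1\Tr V(t)\,dt,\label{T5}\\
Q_2=I_1^D+\cP_2-\frac{Q_0^2}2=\frac1{8N}\int_0^1\Tr V^2(t)\,dt.\label{T6}
\end{gather}
\end{theorem}

\no{\bf Remark.} 1) The term $Q_0^2/2$ in \eqref{T6} is missing in the arXiv
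text of [CK]; it is present in [K1, Theorem 1.3]. It cannot be dropped. For
$V={\rm diag}(0,1)$ one has $w=\frac12(z+\sqrt{z^2-1})$, $Q_0=\frac14$,
$Q_2=I_1^D=\frac1{16}$ and $\cP_2=\frac1{32}$.

2) In [CK] the subharmonicity, symmetry, growth and integrability of $v$ are
abbreviated as $v\in\mathcal{SK}_2^+$. Part i) gives this when the index $2$
denotes the order of the finite moment, which is what is proved there. The
definition printed in [CK] would instead require $Q_4<\infty$. We show in the
Appendix that this holds if and only if $V'\in\mH$.

3) The tools are known. The Riccati equation of Sect.~2 is the Gardner
transformation [MGK]. The Floquet exponent is written as the mean of a
Riccati solution by Johnson and Moser [JM] and, for matrices, by Kotani and
Simon [KS]; see also [CGHL] for matrix trace formulas. Subharmonicity of
Lyapunov exponents goes back to Craig and Simon [CS], and Jensen's formula is
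applied to the characteristic polynomial of a transfer matrix by Molinari
[Mo]. The results of Sect.~4 belong to [KK] and [K1]. Our proof of
Lemma~\ref{conf} adapts the standard argument for comb domains
[EY, Lemma 1 and Sect.~4], and Lemma~\ref{height} is the usual comparison of
half-plane capacity with that of a slit, cf.\ [LLN, Lemma 1]. The
simplification comes from the way these tools are combined: a single Riccati
identity on the imaginary axis, valid for all $V\in\mH$, replaces all the
high energy analysis.

\medskip
Sect.~2 contains that identity. In Sect.~3 we construct $w$, obtain the trace
formulas and show that $\Re w'>0$. In Sect.~4 we study the mapping $w$ and
finish the proof. The Appendix serves only to justify Remark 2).

\section{Asymptotics on the imaginary axis}

We use the Hilbert--Schmidt norm $|\cdot|$ for matrices and put
$\|A\|_\infty=\sup_t|A(t)|$.

\begin{lemma}\label{ric}
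For all large $y$ the equation
\begin{equation}\label{R}
A'+2yA+A^2=V
\end{equation}
has an absolutely continuous solution $A=A_y\in\mH$ such that
$\|A\|_\infty\to0$ and $B:=2yA\to V$ in $\mH$ as $y\to\infty$. The product
$F=\tau_1\cdots\tau_N$ satisfies $F(iy)>0$ and
\begin{equation}\label{key}
v(iy)=\frac1N\log F(iy)=y+\frac1{2Ny}\int_0^1\Tr V\,dt-\frac{\|B\|^2}{8Ny^3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Kf(t)=2y\int_0^\infty e^{-2ys}f(t-s)\,ds$. This is an approximate
identity: it increases neither $\|\cdot\|$ nor $\|\cdot\|_\infty$, and
$Kf\to f$ in $\mH$ as $y\to\infty$. Since $(Kf)'+2yKf=2yf$, we obtain
\eqref{R} by solving
\[
A=\frac1{2y}K(V-A^2).
\]
The Cauchy--Schwarz inequality on each period gives
\[
\delta:=\frac{\|KV\|_\infty}{2y}\le\frac{\|V\|}{2\sqrt y\,(1-e^{-2y})}\to0 .
\]
If $y\ge2$ and $\delta\le\frac12$, the map $A\mapsto K(V-A^2)/2y$ preserves
the set of continuous $A\in\mH$ with $\|A\|_\infty\le1$ and has Lipschitz
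constant at most $1/y$ there. Its fixed point satisfies
$\|A\|_\infty\le\delta+\frac14\|A\|_\infty$. Hence $\|A\|_\infty\to0$ and
$B=KV-K(A^2)\to V$.

Let $\Psi'=(y+A)\Psi$, $\Psi(0)=I_N$. By \eqref{R}, $\Psi''=(y^2+V)\Psi$, so
the columns of $\Psi$ are $N$ independent solutions of \eqref{eq} at $z=iy$.
As $\Psi(t+1)=\Psi(t)\Psi(1)$, the eigenvalues of $\Psi(1)$ are $N$ of the
multipliers. The matrix $y+A$ is positive definite, so $|\Psi(t)\xi|$ is
strictly increasing for $0\ne\xi\in\C^N$. These eigenvalues therefore lie
outside the unit circle, and they are $\tau_1,\dots,\tau_N$. Liouville's
formula gives
\[
F(iy)=\det\Psi(1)=\exp\Big(Ny+\int_0^1\Tr A\,dt\Big).
\]
The trace of \eqref{R}, integrated over the period, reads
$2y\int_0^1\Tr A\,dt=\int_0^1\Tr V\,dt-\|A\|^2$. This proves \eqref{key}.
\end{proof}

\section{Harmonic functions}

\begin{lemma}\label{sub}
The function $v$ is continuous and subharmonic in $\C$, positive and harmonic
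in $\Omega$, and $v(z)=v(\bar z)=v(-z)$. For suitable branches $k_m$ the
function $w$ is analytic in $\C_+$, continuous in $\overline{\C}_+$, and
$u(iy)=0$ for large $y$.
\end{lemma}

\begin{proof}
The unordered collection of eigenvalues depends continuously on a matrix, so
$v$ is continuous. Its symmetries and its positivity in $\Omega$ follow from
the Floquet--Lyapunov theorem. The mean of $\log|\tau-e^{i\theta}|$ over
$\theta$ is $\max\{0,\log|\tau|\}$ by Jensen's formula. Summing over all $2N$
multipliers we get
\begin{equation}\label{J}
v(z)=\frac1{2\pi N}\int_0^{2\pi}\log\big|\det(M(z)-e^{i\theta})\big|\,d\theta,
\qquad z\in\C .
\end{equation}
The determinant is entire in $z$, jointly continuous, and has no zeros with
$z\in\Omega$. Hence $v$ is subharmonic in $\C$ and harmonic in $\Omega$.

The Riesz projection
$\Pi(z)=\frac1{2\pi i}\oint_{|\tau|=1}(\tau-M(z))^{-1}d\tau$ is analytic in
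$\C_+$. So is $F=\det(\Pi+M(I_{2N}-\Pi))$, and $F\ne0$. Put
$w=\frac iN\log F$, taking the analytic logarithm in $\C_+$ that is real at
$iy$ for large $y$ (Lemma~\ref{ric}). For any choice of branches,
$Nw-\sum k_m\in2\pi\Z$. This difference is constant on any domain where the
$k_m$ are continuous, and we absorb it in $k_1$.

Let $x_0\in\R$, and let $S$ be the finite set of all products of $N$
multipliers of $M(x_0)$. Then ${\rm dist}(F(z),S)\to0$ as $z\to x_0$ in
$\C_+$. Since half-discs centred at $x_0$ are connected and $0\notin S$, both
$F$ and $\log F$ have limits at $x_0$. Thus $w$ extends continuously to
$\overline\C_+$.
\end{proof}

We recall the representation of positive harmonic functions (see [Ga, Ch.~I]).

\medskip\no{\bf Theorem (Herglotz).} {\it A harmonic function $f\ge0$ in
$\C_+$ has the form $f(z)=cy+\frac y\pi\int_\R|t-z|^{-2}d\mu(t)$, where
$\mu\ge0$ and $c=\lim_{y\to\infty}f(iy)/y$. If $f$ is continuous in
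$\overline\C_+$, then $d\mu=f(t)\,dt$.}
\medskip

By \eqref{key}, $c=1$ for $f=v$. With the Poisson kernel
$p_y(t)=\frac1\pi\frac y{t^2+y^2}$ we thus have
\begin{equation}\label{P}
v(x\pm iy)=y+(p_y*v)(x),\qquad y>0 .
\end{equation}

\begin{lemma}\label{tr}
The following relations hold:
\begin{gather}
Q_0=\frac1{2N}\int_0^1\Tr V\,dt,\qquad Q_2=\frac{\|V\|^2}{8N},\label{Q}\\
w(z)=z+\frac1\pi\int_\R\frac{v(t)\,dt}{t-z},\qquad \Re w'(z)>0,
\qquad z\in\C_+ .\label{C}
\end{gather}
\end{lemma}

\begin{proof}
Comparing \eqref{P} at $x=0$ with \eqref{key}, we find
\[
\frac1\pi\int_\R\frac{y^2}{t^2+y^2}\,v(t)\,dt
=\frac1{2N}\int_0^1\Tr V\,dt-\frac{\|B\|^2}{8Ny^2}.
\]
Monotone convergence as $y\to\infty$ gives the value of $Q_0$. Subtract both
sides from $Q_0$ and multiply by $y^2$:
\begin{equation}\label{B}
\frac1\pi\int_\R\frac{y^2}{t^2+y^2}\,t^2v(t)\,dt=\frac{\|B\|^2}{8N}.
\end{equation}
The same limit now gives $Q_2$. The two sides of the identity in \eqref{C}
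are analytic and have the same imaginary part. Since $v$ is even, both are
purely imaginary at $iy$ for large $y$. Hence they coincide.

Fix $a>0$. By \eqref{P} and $p_a*p_y=p_{a+y}$,
\[
\tilde v(z):=\int_\R p_a(t)\,v(z-t)\,dt=v\big(x+i(a+|y|)\big)-a,\qquad z\in\C .
\]
This function is subharmonic, being an average of translates of $v$. By
Taylor's formula its mean over the circle of radius $\rho$ about $x\in\R$ is
$\tilde v(x)+\frac2\pi\rho\,v_y(x+ia)+O(\rho^2)$. Therefore $v_y(x+ia)\ge0$.
The harmonic function $\Re w'=v_y$ is thus nonnegative in $\C_+$. It is not
identically zero, so it is positive.
\end{proof}

In particular $u$ is nondecreasing on each horizontal line in
$\overline\C_+$, so $du$ is a positive measure on each such line.

\section{The conformal mapping}

\begin{lemma}\label{conf}
The function $w$ maps $\C_+$ conformally onto $W(h)$ for some upper
semi-continuous $h:\R\to[0,\infty)$.
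\end{lemma}

\begin{proof}
A difference quotient of $w$ is the mean of $w'$ over a segment and so has
positive real part. Hence $w$ is a conformal mapping onto an open set
$W\subset\C_+$. By \eqref{C},
\begin{equation}\label{near}
|w(z)-z|\le Q_0/y .
\end{equation}
We claim that $\omega+is\in W$ for all $\omega\in W$ and $s>0$. Otherwise let
$s_0>0$ be the first value with $\omega+is_0\notin W$, and put
$z(s)=w^{-1}(\omega+is)$ for $0\le s<s_0$. Then
$\frac d{ds}\Im z(s)=\Re\big(1/w'(z(s))\big)>0$. By \eqref{near}, $z(s)$ stays
in a compact subset of $\C_+$. Any limit point of $z(s)$ as $s\to s_0$ is
mapped to $\omega+is_0$, a contradiction.

By \eqref{near} again, the curve $w(\R+i)$ meets every vertical line. So
$h(a)=\inf\{b:a+ib\in W\}$ is finite. Since $W$ is open, $W=W(h)$ and $h$ is
upper semi-continuous.
\end{proof}

\begin{lemma}\label{height}
For all $x\in\R$ we have $v(x)^2\le2Q_0$.
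\end{lemma}

\begin{proof}
Let $w(x)=a+ib$. This point is not in $W(h)$, for otherwise
$x+i\ve=w^{-1}(w(x+i\ve))$ would converge to a point of $\C_+$ as $\ve\to0$.
Hence $W(h)$ misses the whole segment $[a,a+ib]$. It follows that
$(w-a)^2+b^2$ omits $[0,\infty)$ in $\C_+$, and so has an analytic square root
$G$ with $\Im G>0$. At $z=iy$, $y\to\infty$, formulas \eqref{key} and
\eqref{Q} give
\[
G=w-a+\frac{b^2}{2(w-a)}+O(y^{-3}),\qquad
\Im G=y+\frac{Q_0-b^2/2+o(1)}y .
\]
The Herglotz theorem gives $\Im G(iy)\ge y$, and so $b^2\le2Q_0$.
\end{proof}

\begin{lemma}\label{dir}
We have $I_0^D+\cP_0=Q_0$ and $I_1^D+\cP_2=Q_2+Q_0^2/2$.
\end{lemma}

\begin{proof}
The functions $w_0=w-z$ and $w_1=zw_0+Q_0$ are continuous in
$\overline\C_+$. Write $w_n=\alpha_n+i\beta_n$, $n=0,1$. On $\R$ we have
$\beta_n=x^nv$. This lies in $L^2(\R)$, since $v$ is bounded on $\R$ and
$Q_{2n}<\infty$. As $w_n$ is the Cauchy integral of $x^nv$, we have
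$\beta_n(\cdot+iy)=p_y*(x^nv)$, and $\alpha_n=H\beta_n$ on $\R$. Here
$Hf(x)=\frac1\pi\,{\rm p.v.}\!\int\frac{f(t)dt}{t-x}$ is the Hilbert transform,
which is bounded and skew-symmetric in $L^2(\R)$. Since
$\alpha_1=x\alpha_0+Q_0$ on $\R$, we obtain the absolutely convergent integrals
\begin{equation}\label{H}
0=\int_\R(\alpha_0\beta_1+\alpha_1\beta_0)\,dx
=2\int_\R xv\alpha_0\,dx+\pi Q_0^2 .
\end{equation}

Take an even $\chi\in C_0^\infty(-1,1)$ which equals $1$ near $0$ and is
nonincreasing on $[0,1)$. Put $\psi=\chi(x/R)\chi(y/R)$. We have
$\nabla^2(\beta_n^2)=2|w_n'|^2$ and $\partial_y\beta_n=\partial_x\alpha_n$.
For small $\ve>0$, Green's formula therefore gives
\begin{equation}\label{G}
\iint_{y>\ve}\psi|w_n'|^2\,dx\,dy+\int_{y=\ve}\psi\beta_n\,d\alpha_n
=\frac12\iint_{y>\ve}\beta_n^2\,\nabla^2\psi\,dx\,dy=O(1/R).
\end{equation}
The last bound is uniform in $\ve$. Indeed, $\nabla^2\psi$ is $O(R^{-2})$ and
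vanishes for $y>R$, while $\|\beta_n(\cdot+iy)\|_{L^2}\le\|x^nv\|_{L^2}$.

On the line $y=\ve$ we have
\[
d\alpha_0=du-dx,\qquad d\alpha_1=x\,(du-dx)+\alpha_0\,dx-\ve v_x\,dx .
\]
Let $\ve\to0$. The increasing functions $u(\cdot+i\ve)$ converge locally
uniformly, so the measures $du$ converge against continuous functions with
compact support. By the gradient estimate for harmonic functions,
$\ve|v_x(x+i\ve)|$ is at most a constant times the oscillation of $v$ in the
disc of radius $\ve$ about $x+i\ve$. It therefore tends to $0$ locally
uniformly. Thus \eqref{G} becomes
\[
\iint_{\C_+}\psi|w_n'|^2\,dx\,dy+\int_\R\psi x^{2n}v\,du
=\int_\R\psi x^{2n}v\,dx-n\int_\R\psi xv\alpha_0\,dx+O(1/R).
\]
Let $R\to\infty$, so that $\psi\uparrow1$. Monotone convergence on the left,
dominated convergence on the right and \eqref{H} give both identities.
\end{proof}

\no{\bf Proof of Theorem \ref{T}.} i) The regularity, positivity and symmetry
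of $v$ are in Lemma~\ref{sub}. The estimates in \eqref{T1} follow from
\eqref{P}, Lemma~\ref{height} and \eqref{Q}. By \eqref{wv}, $v(x)=0$ exactly
when all $|\tau_m(x)|=1$, that is, when all $\Delta_m(x)\in[-1,1]$. With
Lemma~\ref{height} this gives \eqref{T2}.

ii) The mapping properties are in Lemmas \ref{sub} and \ref{conf}. Since $v$
is even, \eqref{C} implies \eqref{T3}, and also
\[
w(z)-z=\frac1\pi\int_\R\frac{z\,v(t)}{t^2-z^2}\,dt
=-\frac{Q_0}z-\frac1{\pi z^3}\int_\R\frac{z^2}{z^2-t^2}\,t^2v(t)\,dt .
\]
For $y>r|x|$ we have $|z^2/(z^2-t^2)|\le|z|^2/y^2\le1+r^{-2}$, so dominated
convergence gives \eqref{T4}. Finally, \eqref{T5} and \eqref{T6} are \eqref{Q}
and Lemma~\ref{dir}. \qed

\section{Appendix}

The value of $Q_4$ below is stated in a remark after [CK, Theorem 1.4].

\begin{lemma}
Let $V\in\mH$. Then $Q_4<\infty$ if and only if $V'\in\mH$. In that case
\[
Q_4=\frac1{32N}\int_0^1\Tr\big(V'^2+2V^3\big)\,dt .
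\]
\end{lemma}

\begin{proof}
Equation \eqref{R} reads $V=B+B'/(2y)+B^2/(4y^2)$. By periodicity, $B'$ is
orthogonal in $\mH$ to $B$ and to $B^2$. With \eqref{Q} and \eqref{B} this
gives
\[
\frac{32N}\pi\int_\R\frac{y^2t^4v(t)}{t^2+y^2}\,dt
=4y^2\big(\|V\|^2-\|B\|^2\big)
=\|B'\|^2+2\int_0^1\Tr B^3\,dt+\frac{\|B^2\|^2}{4y^2}.
\]
As $y\to\infty$, the left side increases to $32NQ_4$. Moreover,
\[
\Big|\int_0^1\Tr B^3\,dt\Big|\le\|B\|_\infty\|B\|^2\le(\|B\|+\|B'\|)\|B\|^2 .
\]
So if $Q_4<\infty$, then $\|B'\|$ stays bounded, and $B\to V$ implies
$V'\in\mH$.

Conversely, let $V'\in\mH$. By Lemma~\ref{ric}, $\|A\|_\infty\to0$ and
$A'=V-B-A^2\to0$ in $\mH$. Hence $B'=KV'-K(A'A+AA')\to V'$ in $\mH$. Then
$B\to V$ uniformly, and the formula for $Q_4$ follows in the limit.
\end{proof}

\bigskip\no{\bf References}
\smallskip

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[CK] Chelkak, D., Korotyaev, E.: Spectral estimates for Schr\"odinger operator
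with periodic matrix potentials on the real line. arXiv:math/0508568.
Statement numbers refer to this text.

[CGHL] Clark, S., Gesztesy, F., Holden, H., Levitan, B.: Borg-type theorems
for matrix-valued Schr\"odinger operators. J. Differential Equations 167
(2000), 181--210.

[CS] Craig, W., Simon, B.: Subharmonicity of the Lyaponov index. Duke Math. J.
50 (1983), 551--560.

[DS] Dunford, N., Schwartz, J.: Linear operators, Part II. Interscience,
New York, 1988.

[EY] Eremenko, A., Yuditskii, P.: Comb functions. arXiv:1109.1464.

[Ga] Garnett, J.: Bounded analytic functions. Academic Press, New York, 1981.

[JM] Johnson, R., Moser, J.: The rotation number for almost periodic
potentials. Comm. Math. Phys. 84 (1982), 403--438.

[KK] Kargaev, P., Korotyaev, E.: Identities for the Dirichlet integral of
subharmonic functions from the Cartright class. Complex Var. Theory Appl. 50
(2005), 35--50.

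[K1] Korotyaev, E.: Conformal spectral theory for the monodromy matrix.
arXiv:math/0612284.

[K2] Korotyaev, E.: Estimates, asymptotics and trace formulas for periodic
vector NLS equations, II. arXiv:2512.17272.

[KS] Kotani, S., Simon, B.: Stochastic Schr\"odinger operators and Jacobi
matrices on the strip. Comm. Math. Phys. 119 (1988), 403--429.

[LLN] Lalley, S., Lawler, G., Narayanan, H.: A geometric interpretation of
half-plane capacity. arXiv:0909.0488.

[MO] Marchenko, V., Ostrovski, I.: A characterization of the spectrum of the
Hill operator. Math. USSR Sb. 26 (1975), 493--554.

[MGK] Miura, R., Gardner, C., Kruskal, M.: Korteweg--de Vries equation and
generalizations. II. J. Math. Phys. 9 (1968), 1204--1209.

[Mo] Molinari, L. G.: Identities and exponential bounds for transfer matrices.
arXiv:1210.8001.

[YS] Yakubovich, V., Starzhinskii, V.: Linear differential equations with
periodic coefficients, Vols. 1, 2. Halsted Press, New York, 1975.
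\par}

\end{document}
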